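\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{notation}{\textbf{Notation and conventions}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dc}{\mathscr{D}}
\newcommand{\Ic}{\mathscr{I}}
\newcommand{\Wc}{\mathscr{W}}
\newcommand{\CW}{\mathscr{CW}}
\newcommand{\Loc}{\mathbf{Loc}_\infty}
\newcommand{\Inf}{\mathbf{InfLoc}_\infty}
\newcommand{\Rep}{\mathbf{Rep}_\infty}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\Sg}{\mathrm{S}\mathfrak{g}^*}
\newcommand{\Wg}{\mathrm{W}\mathfrak{g}}
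\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\us}{\mathsf{u}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Chern--Weil theory for $\infty$-local systems\\ from a single generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arias Abad, Pineda Montoya and Quintero V\'elez proved that, for a compact
connected Lie group $G$, basic $\g$-$L_\infty$ spaces and $\infty$-local systems
on $BG$ form quasi-equivalent DG categories, compatibly with their Chern--Weil
functors. We give a short proof. One induction shows that the constant object
generates both categories, which reduces the equivalence to Cartan's computation
of the cohomology of $BG$. Independence of the connection comes from a nilpotent
linear differential equation. The argument uses no spectral sequences and does
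not use the higher Riemann--Hilbert equivalence.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group with Lie algebra $\g$. Evaluating
invariant polynomials on the curvature of a universal connection gives Cartan's
isomorphism
\[
(\Sg)^G\longrightarrow \HH^\bullet(BG;\RR).
\]
Each side is the cohomology of the endomorphisms of a constant object in a DG
category. On the right the category is $\Loc(BG)$, whose objects are
$\infty$-local systems, that is, representations up to homotopy of the
$\infty$-groupoid of $BG$. On the left it is the category $\Inf(\g)$ of basic
$\g$-$L_\infty$ spaces, introduced by Arias Abad, Pineda Montoya and Quintero
V\'elez \cite{APQ}. They extended Chern--Weil theory to these categories in two
theorems, which we reprove here.

The first concerns a manifold $X$, where $\infty$-local systems can be described
as flat superconnections.

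\begin{theoremA}
Let $G$ be a Lie group and $P\to X$ a principal $G$-bundle. Each connection
$\theta$ on $P$ determines a DG functor $\CW_\theta\colon\Inf(\g)\to\Loc(X)$,
compatible with pullback. The functors determined by any two connections are
$A_\infty$-naturally isomorphic.
\end{theoremA}

The second is the main result. We write $\varphi_n\colon BG_n\to BG$ for the
Stiefel approximations of $BG$, and $\Ic$ for the $A_\infty$-functor that
integrates flat superconnections.

\begin{theoremB}
For $G$ compact and connected there is a natural $A_\infty$-quasi-equivalence
\[
\Wc\colon\Inf(\g)\longrightarrow\Loc(BG).
\]
If $P\to X$ is a principal $G$-bundle with connection $\theta$ and classifying
map $f\colon X\to BG_n$, then $\Ic\circ\CW_\theta$ and
$(\varphi_n\circ f)^*\circ\Wc$ are $A_\infty$-naturally isomorphic.
\end{theoremB}

The idea is that an object of either category has a fibre, which is a
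finite-dimensional complex, and that every class of lowest degree in the
cohomology of the fibre comes from a morphism out of the constant object. The
cone of this morphism has a fibre with less cohomology. So the constant object
generates both categories, and it is enough to check $\Wc$ on its endomorphisms.
There $\Wc$ induces Cartan's isomorphism.

We now compare this with earlier work. The proof in \cite{APQ} obtains full
faithfulness from spectral sequences. For essential surjectivity it passes from
$BG$ to $BG_n$ by means of fibrant replacement, coskeleta and Holstein's
homotopy invariance theorem. It then applies the higher Riemann--Hilbert
equivalence \cite{BS}, takes a minimal model, and lifts successive extensions
within a stable range of degrees. All of these steps are replaced by
Lemma~\ref{lem:exact} and Proposition~\ref{prop:gen}. Apart from textbook facts,
we quote only Cartan's theorem and the construction of $\Ic$, which is needed to
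state Theorem~B. Both are also used in \cite{APQ}.

The strategy of using a generator is not new. Bernstein and Lunts use generation
by the constant sheaf to compute the equivariant derived category of a point
\cite[\S12]{BL}; see also \cite[Proposition~3.1]{WW}. The criterion of
Lemma~\ref{lem:dev} goes back to Beilinson \cite{Be}. Our contribution is a
direct proof of generation that serves both categories at once. For Theorem~A we
use the interpolating connection of \cite{APQ} and the familiar principle that
homotopic Maurer--Cartan elements are gauge equivalent (see \cite{CHL}). The
resulting series is a terminating version of the iterated integrals in the
$A_\infty$ Poincar\'e lemma \cite{AQV}, on which \cite{APQ} relies.

One convention has to be made explicit. The construction in \cite{APQ} treats
$P\times V$ as a $G$-equivariant bundle, so the action of $\g$ on an object $V$
must come from $G$. We include this in the definition of $\Inf(\g)$; it is
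automatic when $G$ is simply connected. In \S\ref{sec:example} we show that it
can be dropped from Theorem~A for all connected $G$, and from Theorem~B exactly
when $\g$ is semisimple.

\begin{notation}
The ground field is $\RR$, differentials have degree $1$, and signs follow the
Koszul rule. As in \cite{APQ}, the graded spaces and bundles underlying our
objects have finite total dimension or rank. Repeated indices are summed. The
symmetric algebra $\Sg$ is generated in degree $2$. The constant object of each
category is denoted by $\RR$.
\end{notation}

\section{Preliminaries}

This section fixes the definitions and states what we use about
$A_\infty$-functors and integration. Our references are \cite{Se} for the
former, \cite{AS} for the latter, and \cite{GS} for the Weil algebra.

\subsection{DG categories and $A_\infty$-functors}

The bar construction of a DG category $\Cc$ is spanned by the words
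$\us\phi_n\otimes\dots\otimes\us\phi_1$ of composable morphisms, where
$|\us\phi|=|\phi|-1$. We include an empty word for each object and write $b$ for
the bar differential. Consider graded linear maps from words to morphisms of a
DG category $(\Dc,\partial)$. When sources and targets match, put
\begin{equation}\label{eq:conv}
(aa')(\mathbf w)=\sum_{\mathbf w=\mathbf w'\mathbf w''}
(-1)^{|a'||\mathbf w'|}a(\mathbf w')\,a'(\mathbf w''),
\qquad
\nabla a=\partial\circ a-(-1)^{|a|}a\circ b .
\end{equation}
The product is associative, and $\nabla$ is a derivation of square zero.

An \emph{$A_\infty$-functor} is a map on objects together with a degree $1$ map
$\Phi$, zero on empty words, such that $\nabla\Phi+\Phi^2=0$. We assume that it
is unital, and write $\Phi_1$ for its restriction to one-letter words. DG
functors are those supported on such words. We call $\Phi$ an
\emph{$A_\infty$-quasi-equivalence} if $\Phi_1$ is a quasi-isomorphism on all
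morphism complexes and the induced functor $\Ho(\Phi)$ of homotopy categories is
essentially surjective.

An \emph{$A_\infty$-natural transformation} $\Phi\Rightarrow\Psi$ is a degree
$0$ map $\lambda$ with $\nabla\lambda+\Psi\lambda-\lambda\Phi=0$. It is an
\emph{isomorphism} if its value $\lambda_0(V)$ on each empty word is invertible.
We use two formal facts \cite[Chapter~I, \S\S1 and~3]{Se}.
\begin{itemize}
\item[(F1)] An $A_\infty$-functor $\Theta$ carries
$\lambda\colon\Phi\Rightarrow\Psi$ to an $A_\infty$-natural transformation
$\Theta\circ\Phi\Rightarrow\Theta\circ\Psi$ whose value on the empty word at $V$
is $\Theta_1(\lambda_0(V))$.
\item[(F2)] If $\Cc$ and $\Dc$ have shifts and cones, then their homotopy
categories are triangulated, and every $A_\infty$-functor $\Cc\to\Dc$ induces an
exact functor between them.
\end{itemize}
An object \emph{generates} $\Cc$ if every object of $\Ho(\Cc)$ is obtained from
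it, up to isomorphism, by finitely many shifts and cones.

\begin{lemma}\label{lem:dev}
Let $\Phi\colon\Cc\to\Dc$ be an $A_\infty$-functor between DG categories with
shifts and cones. Suppose that $O$ generates $\Cc$, that $\Phi O$ generates
$\Dc$, and that $\Phi_1\colon\End(O)\to\End(\Phi O)$ is a quasi-isomorphism.
Then $\Phi$ is an $A_\infty$-quasi-equivalence.
\end{lemma}

\begin{proof}
Consider the pairs $(V,V')$ for which $\Phi_1$ is a quasi-isomorphism on
$\Hom(V,V')$. By (F2) and the five lemma, this class is stable under shifts and
cones in each variable. It contains $(O,O)$, hence every $(O,V')$, hence every
$(V,V')$. Now $\Ho(\Phi)$ is full and exact, so its essential image is closed
under shifts and cones. This image contains $\Phi O$, so it is everything.
\end{proof}

\subsection{$\infty$-Local systems and their integration}

For a manifold $X$, an object of $\Loc(X)$ is a graded vector bundle $E$ with a
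superconnection $D$ of total degree $1$ such that $D^2=0$. The morphism
complexes are $\Omega^\bullet(X,\Hom(E,E'))$, with
$\partial\phi=D'\phi-(-1)^{|\phi|}\phi D$.

Let $K$ be a simplicial set, and write $v_i\sigma$ for the vertices of a simplex
$\sigma$. Given graded spaces $E_x$ and $E'_x$ for $x\in K_0$, a cochain $\phi$
of total degree $n$ is a sequence of functions
\[
K_p\ni\sigma\longmapsto
\phi_p(\sigma)\in\Hom^{n-p}(E_{v_p\sigma},E'_{v_0\sigma}),\qquad p\ge0 .
\]
Put
\[
(\psi\phi)_p=\sum_{i+j=p}(-1)^{jn}\psi_j\cup\phi_i,\qquad
(\hat d\phi)_p(\sigma)=\sum_{j=1}^{p-1}(-1)^{j+n}\phi_{p-1}(d_j\sigma).
\]
An object of $\Rep(K)$ is a pair $(E,F)$, where $F$ is a cochain of degree $1$
with $\hat dF+F^2=0$. Morphisms are cochains, with
$\partial\phi=\hat d\phi+F'\phi-(-1)^n\phi F$. In particular each $(E_x,F_0)$ is
a complex, the edges act by chain maps $F_1(e)$, and the $2$-simplices make this
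action multiplicative on cohomology.

As usual a unitality condition is imposed. We require each $F_1(e)$ to be a
quasi-isomorphism, so that $\HH^\bullet(E)$ is an ordinary local system on
$K$.\footnote{On smooth singular complexes this follows from the condition of
\cite{AS} that degenerate edges act as the identity: apply the structure
equation to the $2$-simplex $(t_1,t_2)\mapsto\gamma(t_1-t_2)$, for a path
$\gamma$ and for its reverse. Our proofs apply unchanged to the unital objects
and normalized cochains of \cite{AS}. Theorem~B also passes to any full
subcategory containing the image of $\Wc$.}
The category $\Rep(K)$ has shifts and cones, given by the usual triangular
matrices \cite[\S2]{BS}. The constant object has $E_x=\RR$, $F_1=1$ and all other
$F_p$ zero. Its endomorphism complex is the cochain complex of $K$, up to the
sign of the differential. For $u\colon\RR\to E$ of degree $m$ we have
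\begin{equation}\label{eq:low}
\begin{aligned}
(\partial u)_0(x)&=F_0u_0(x),\\
(\partial u)_1(e)&=F_0u_1(e)+(-1)^m\bigl(F_1(e)u_0(v_1e)-u_0(v_0e)\bigr).
\end{aligned}
\end{equation}

Let $\pi_\infty X$ be the simplicial set of smooth simplices in $X$. The
following functor is constructed in \cite[\S\S3--4]{AS}, after work of
Gugenheim, Igusa and Block--Smith \cite{Gu,Ig,BS}. Its value on a simplex is an
iterated integral of data pulled back to that simplex, and the listed properties
are part of the construction.

\begin{theorem}\label{thm:int}
There are $A_\infty$-functors $\Ic\colon\Loc(X)\to\Rep(\pi_\infty X)$ with the
following properties.
\begin{itemize}
\item[(a)] They commute with pullback along smooth maps.
\item[(b)] The space attached by $\Ic(E,D)$ to a vertex $x$ is $E_x$. For a
morphism $\phi$ of degree $0$, the map $\Ic_1(\phi)_0(x)$ is the value at $x$ of
the $0$-form part of $\phi$.
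\item[(c)] $\Ic(\RR)=\RR$, and on $\End(\RR)=\Omega^\bullet(X)$ the map $\Ic_1$
is integration over simplices, up to a sign depending only on the degree.
\end{itemize}
\end{theorem}

\subsection{Basic $\g$-$L_\infty$ spaces}

Let $G$ be a Lie group and choose a basis of $\g$, with structure constants
$f^a_{bc}$. The Weil algebra $\Wg=\Lambda\g^*\otimes\Sg$ has generators $t^a$ of
degree $1$ and $w^a$ of degree $2$. It carries contractions $i_b$, with
$i_bt^a=\delta^a_b$ and $i_bw^a=0$, and the coadjoint action $L_b$. Its
differential is given by
\[
\dW t^a=w^a-\tfrac12f^a_{bc}t^bt^c,\qquad \dW=t^aL_a\quad\text{on }\Sg .
\]

A \emph{$\g$-$L_\infty$ space} is a graded space $V$ with an element
$\alpha\in\Wg\otimes\End(V)$ of degree $1$ such that $\dW\alpha+\alpha^2=0$.
This is the Maurer--Cartan description of \cite{APQ}, with the differential
$\delta$ of $V$ included in $\alpha$ as its constant term. The space is
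\emph{basic} if $i_a\alpha=1\otimes L_a$ for operators $L_a$ on $V$, and
$\alpha$ is invariant under $L_a\otimes1+1\otimes L_a$. The $L_a$ then form a
representation of $\g$.

An object of $\Inf(\g)$ is a basic space together with a representation of $G$
that integrates the $L_a$ and fixes $\alpha$. For connected $G$ such a
representation is unique if it exists. Morphisms are the $G$-invariant elements
of $\Wg\otimes\Hom(V,V')$ killed by all $i_a$, with
\[
\partial\phi=\dW\phi+\alpha'\phi-(-1)^{|\phi|}\phi\alpha .
\]

\section{The Chern--Weil construction}

In this section we prove Theorem~A. We first eliminate the variables $t^a$, as
in the classical passage from the Weil model to the Cartan model.

\subsection{The Cartan form of a basic space}

\begin{lemma}\label{lem:cartan}
Writing $\alpha=t^aL_a+Q$ identifies the objects of $\Inf(\g)$ with graded
representations $V$ of $G$ equipped with an element $Q\in(\Sg\otimes\End(V))^G$
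of degree $1$ such that
\begin{equation}\label{eq:Q}
Q^2=-w^aL_a .
\end{equation}
The morphism complexes are $(\Sg\otimes\Hom(V,V'))^G$, with
$\partial\phi=Q'\phi-(-1)^{|\phi|}\phi Q$.
\end{lemma}

\begin{proof}
The joint kernel of the contractions on $\Wg$ is $\Sg$, and $t^aL_a$ is
invariant. This gives the stated spaces for $Q$ and $\phi$. For invariant
$\phi\in\Sg\otimes\Hom(V,V')$ we have
\[
\dW\phi+t^aL'_a\phi-(-1)^{|\phi|}\phi\,t^aL_a=t^a(L_a\cdot\phi)=0,
\]
which gives the formula for $\partial$. The same identity for $\phi=Q$, together
with $\dW(t^aL_a)+(t^aL_a)^2=w^aL_a$, gives $\dW\alpha+\alpha^2=w^aL_a+Q^2$.
\end{proof}

It follows that $\Inf(\g)$ has shifts and cones. The cone of a closed morphism
$u\colon V\to V'$ of degree $0$ is $V'\oplus V[1]$ with the element
$\left(\begin{smallmatrix}Q'&u\\0&-Q\end{smallmatrix}\right)$. The constant
object has $Q=0$, and $\End(\RR)=(\Sg)^G$ with zero differential.

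Expand $Q=\delta+w^aQ_a+\cdots$. The linear part of \eqref{eq:Q} says that
$\delta Q_a+Q_a\delta=-L_a$. Hence
\begin{equation}\label{eq:triv}
\text{if $G$ is connected, it acts trivially on }\HH^\bullet(V,\delta).
\end{equation}

\subsection{The Chern--Weil DG functor}

Let $\theta$ be a connection on $P\to X$ with curvature $\Omega$, and let
$d_\theta$ be the covariant derivative on $E_V=P\times_GV$. Substituting
$\Omega^a$ for $w^a$ turns an invariant element $\phi$ of $\Sg\otimes\Hom(V,V')$
into a form $\phi(\Omega)\in\Omega^\bullet(X,\Hom(E_V,E_{V'}))$. Define
\begin{equation}\label{eq:CW}
\CW_\theta(V)=(E_V,D_\theta),\qquad D_\theta=d_\theta+Q(\Omega),\qquad
\CW_\theta(\phi)=\phi(\Omega).
\end{equation}
On basic $V$-valued forms on $P$, the operator $D_\theta$ is $d$ plus the image
of $\alpha$ under $t\mapsto\theta$, $w\mapsto\Omega$. So this is the functor of
\cite{APQ}.

\begin{theoremA}
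Formula \eqref{eq:CW} defines a DG functor
$\CW_\theta\colon\Inf(\g)\to\Loc(X)$, compatible with pullback. For any two
connections $\theta,\theta'$ on $P$ there is an $A_\infty$-natural isomorphism
$\lambda\colon\CW_\theta\Rightarrow\CW_{\theta'}$. It can be chosen so that the
$0$-form part of every $\lambda_0(V)$ is the identity.
\end{theoremA}

\begin{proof}
Substitution of the curvature is multiplicative and commutes with pullback. By
the Bianchi identity, $\phi(\Omega)$ is $d_\theta$-closed for every invariant
$\phi$. Thus $D_\theta^2=\Omega^aL_a+Q(\Omega)^2=0$ by \eqref{eq:Q}, and
$\partial(\phi(\Omega))=(\partial\phi)(\Omega)$. This proves the first claim.

Let $\Alg$ be the DG algebra, with operations \eqref{eq:conv}, of maps sending
words from $V$ to $V'$ into $\Hom(\CW_\theta V,\CW_\theta V')$. Put
$\eta=\theta'-\theta$ and $\theta_s=\theta+s\eta$, and let $\Omega_s$ be the
curvature of $\theta_s$. Define $\tau_s\in\Alg^1$ by
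\[
\tau_s(\text{empty word at }V)=D_{\theta_s}-D_\theta,\qquad
\tau_s(\us\phi)=\phi(\Omega_s),
\]
and by zero on longer words. Twisting by the first component of $\tau_s$
replaces $D_\theta$ by $D_{\theta_s}$. Therefore the first claim, for
$\theta_s$, says precisely that $\nabla\tau_s+\tau_s^2=0$. For the same reason,
an $A_\infty$-natural transformation $\CW_\theta\Rightarrow\CW_{\theta'}$ is an
element $\lambda\in\Alg^0$ with $\nabla\lambda+\tau_1\lambda-\lambda\tau_0=0$.

Now regard $\theta+s\eta$ as a single connection on
$P\times\RR\to X\times\RR$, with curvature $\Omega_s+ds\wedge\eta$. Repeat the
construction over $X\times\RR$, with the pullback of $\theta$ as reference
connection. It yields a Maurer--Cartan element $\tau_s+ds\wedge h_s$, where
$h_s\in\Alg^0$. The $ds$-component of its Maurer--Cartan equation is
\begin{equation}\label{eq:flow}
\dot\tau_s=\nabla h_s+\tau_sh_s-h_s\tau_s .
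\end{equation}
Every value of $h_s$ is polynomial in $s$ and contains a factor $\eta$. So $h_s$
lies in the ideal $J\subset\Alg$ of maps with values in forms of positive
degree, and $J^{\dim X+1}=0$. The finite sum
\[
g_s=\sum_{k=0}^{\dim X}(-1)^k\int_{s\ge s_1\ge\dots\ge s_k\ge0}
h_{s_1}\cdots h_{s_k}\,ds_1\cdots ds_k\ \in\ 1+J
\]
satisfies $\dot g_s=-h_sg_s$ and $g_0=1$. Put
$e_s=\nabla g_s+\tau_sg_s-g_s\tau_0$. Then $e_0=0$, and \eqref{eq:flow} gives
\[
\dot e_s=-\nabla(h_sg_s)+(\nabla h_s+\tau_sh_s-h_s\tau_s)g_s
-\tau_sh_sg_s+h_sg_s\tau_0=-h_se_s .
\]
Integrating repeatedly shows that $e_s$ lies in every power of $J$, so $e_s=0$.
Take $\lambda=g_1$. Each $\lambda_0(V)$ is the identity plus forms of positive
degree, and is therefore invertible.
\end{proof}

\section{$\infty$-Local systems on classifying spaces}

This section contains the proof of Theorem~B. In
\S\S\ref{sec:univ}--\ref{sec:weil} the group $G$ is compact and connected.

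\subsection{The universal connection}\label{sec:univ}

Fix an embedding $G\subset\mathrm U(k)$. For $n\ge k$, let $EG_n$ be the
manifold of complex $n\times k$ matrices $A$ with $A^*A=1$, and let
$BG_n=EG_n/G$. Let $\mathrm{pr}_\g\colon\mathfrak u(k)\to\g$ be the orthogonal
projection for an invariant inner product. The forms
$\omega_n=\mathrm{pr}_\g(A^*dA)$ are connections on $EG_n\to BG_n$ \cite{NR},
and $\omega_{n+1}$ restricts to $\omega_n$. Following \cite{APQ}, set
\[
BG=\bigcup_nBG_n,\qquad \pi_\infty BG=\bigcup_n\pi_\infty BG_n,\qquad
\Loc(BG)=\Rep(\pi_\infty BG).
\]

For a manifold, the inclusion of smooth simplices into all singular simplices is
a weak equivalence. The same then holds for $BG$, because every compact subset
lies in some $BG_n$. In particular $\pi_\infty BG$ is simply connected, since
$G$ is connected. Cartan's theorem \cite[Theorem~8.1]{Du} takes the following
form.

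\begin{theorem}\label{thm:cartan}
Send $q\in(\Sg)^G$ to the cochain whose value on a smooth simplex $\sigma$ of
$BG_n$ is $\int_\sigma q(\Omega_n)$, where $\Omega_n$ is the curvature of
$\omega_n$. This induces an isomorphism
$(\Sg)^G\to\HH^\bullet(\pi_\infty BG;\RR)$.
\end{theorem}

\subsection{Generation by the constant object}

Let $\Cc$ be one of the following categories:
\begin{itemize}
\item[(i)] $\Inf(\g)$;
\item[(ii)] $\Rep(K)$, where $K$ is simply connected with base vertex $x_0$.
\end{itemize}
The \emph{fibre} $|V|$ of an object is the complex $(V,\delta)$ in case (i), and
$(V_{x_0},F_0)$ in case (ii). In each total degree, a morphism complex
$M=\Hom(V,V')$ is a product $\prod_{p\ge0}M_p$. Here $p$ is the degree in $\Sg$
in case (i), and the dimension of the simplex in case (ii). The differential
never lowers $p$. We write $\partial_0$ for the part that preserves $p$, and put
$M_{\ge r}=\prod_{p\ge r}M_p$. Taking the component $p=0$, at $x_0$ in case
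(ii), makes $V\mapsto|V|$ a DG functor that preserves shifts and cones.

\begin{lemma}\label{lem:exact}
Let $r\ge0$, and suppose that $\Hom(|V|,|V'|)$ has no cohomology in degrees
$\le j-r$. Then every closed $z\in M_{\ge r}$ of degree $j$ is $\partial y$ for
some $y\in M_{\ge r}$.
\end{lemma}

\begin{proof}
In case (i), $M_p$ vanishes for odd $p$. For even $p$, averaging over $G$ makes
$(M_p,\partial_0)$ a direct summand of
$\mathrm S^{p/2}\g^*\otimes\Hom(|V|,|V'|)$. In case (ii), $(M_p,\partial_0)$ is
the product over $\sigma\in K_p$ of the complexes
$\Hom(V_{v_p\sigma},V'_{v_0\sigma})$, raised in degree by $p$. Each of these has
the cohomology of $\Hom(|V|,|V'|)$, because $K$ is connected and edges act by
quasi-isomorphisms. In both cases we get $\HH^j(M_p,\partial_0)=0$ for all
$p\ge r$.

The component $z_r$ is $\partial_0$-closed, so $z_r=\partial_0y_r$ with
$y_r\in M_r$. Then $z-\partial y_r$ is closed and lies in $M_{\ge r+1}$.
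Continuing gives $y_p\in M_p$ for all $p\ge r$, and $y=\sum_py_p$ satisfies
$\partial y=z$.
\end{proof}

\begin{proposition}\label{prop:gen}
In both cases the constant object $\RR$ generates $\Cc$.
\end{proposition}

\begin{proof}
We show that each $V$ is built from $\RR$, by induction on
$\dim\HH^\bullet|V|$. If this is zero, Lemma~\ref{lem:exact} with $V'=V$ and
$r=j=0$ shows that $\id_V$ is exact. So $V\cong0$ in $\Ho(\Cc)$.

Otherwise choose a nonzero class $c\in\HH^m|V|$ with $m$ minimal, and let
$M=\Hom(\RR,V)$. There is an element $u\in M$ of degree $m$ whose fibre
component represents $c$ and which satisfies $\partial u\in M_{\ge2}$:
\begin{itemize}
\item[(i)] Let $u\in V^G=M_0$ be the average over $G$ of a cocycle representing
$c$. It still represents $c$, by \eqref{eq:triv}. Also $\partial_0u=0$ and
$M_1=0$.
\item[(ii)] As $K$ is simply connected, $c$ extends to a flat section of the
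local system $\HH^m(V)$. Represent its values by cocycles $u_0(x)$. For each
edge $e$ the difference $F_1(e)u_0(v_1e)-u_0(v_0e)$ is then exact. By
\eqref{eq:low} we can choose $u_1(e)$ so that $u=u_0+u_1$ has
$(\partial u)_0=(\partial u)_1=0$.
\end{itemize}
Since $|V|$ has no cohomology in degrees $\le m-1$, Lemma~\ref{lem:exact}
applies with $r=2$ and $j=m+1$. It gives $y\in M_{\ge2}$ with
$\partial y=\partial u$.

Thus $u-y$ is a closed morphism $\RR[-m]\to V$ of degree $0$, and on the
cohomology of the fibres it sends $1$ to $c$. Its cone $C$ therefore has
$\HH^\bullet|C|\cong\HH^\bullet|V|/\RR c$. By induction $C$ is built from $\RR$.
The exact triangle $\RR[-m]\to V\to C$ shows that $V$ is too.
\end{proof}

\subsection{The Weil $A_\infty$-functor}\label{sec:weil}

The functors $\Ic\circ\CW_{\omega_n}$ are compatible with restriction from
$BG_{n+1}$ to $BG_n$, by Theorem~A and Theorem~\ref{thm:int}(a). Objects and
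morphisms of $\Rep$ are specified simplex by simplex. Hence there is a unique
$A_\infty$-functor $\Wc\colon\Inf(\g)\to\Loc(BG)$ such that
\begin{equation}\label{eq:W}
\varphi_n^*\circ\Wc=\Ic\circ\CW_{\omega_n}\qquad\text{for all }n .
\end{equation}
This is the functor considered in \cite{APQ}.

\begin{theoremB}
The functor $\Wc$ is an $A_\infty$-quasi-equivalence. If $P\to X$ is a principal
$G$-bundle with connection $\theta$ and classifying map $f\colon X\to BG_n$,
then $\Ic\circ\CW_\theta$ and $(\varphi_n\circ f)^*\circ\Wc$ are
$A_\infty$-naturally isomorphic.
\end{theoremB}

\begin{proof}
By Theorem~\ref{thm:int}(c), $\Wc(\RR)=\RR$, and on $\End(\RR)=(\Sg)^G$ the map
$\Wc_1$ is that of Theorem~\ref{thm:cartan}, up to a sign in each degree. It is
therefore a quasi-isomorphism. By Proposition~\ref{prop:gen}, $\RR$ generates
both categories. Lemma~\ref{lem:dev} gives the first assertion.

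For the second, identify $P$ with $f^*EG_n$ and let $\theta'=f^*\omega_n$. By
\eqref{eq:W} and compatibility with pullback,
\[
(\varphi_n\circ f)^*\circ\Wc=f^*\circ\Ic\circ\CW_{\omega_n}
=\Ic\circ\CW_{\theta'} .
\]
Apply (F1) to the transformation $\lambda$ of Theorem~A. We obtain an
$A_\infty$-natural transformation
$\Ic\circ\CW_\theta\Rightarrow\Ic\circ\CW_{\theta'}$ with components
$\Ic_1(\lambda_0(V))$. By Theorem~\ref{thm:int}(b), each of these has the form
$1+\nu$, where the cochain $\nu$ vanishes on vertices. The series
$\sum_j(-\nu)^j$ is finite on each simplex and provides an inverse.
\end{proof}

\subsection{An example: actions that do not integrate}\label{sec:example}

We finish by determining the role of the integrability convention; nothing above
depends on this subsection. Let $G$ be connected, with universal cover
$\widetilde G$. The category $\widetilde\Cc$ of \emph{all} basic
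$\g$-$L_\infty$ spaces is the category $\Inf(\g)$ formed with $\widetilde G$ in
place of $G$.

\begin{proposition}
Theorem~A holds with $\widetilde\Cc$ in place of $\Inf(\g)$. If $G$ is compact
and $\g$ is semisimple, so does Theorem~B. If $G$ is compact and $\g$ is not
semisimple, no $A_\infty$-quasi-equivalence $\widetilde\Cc\to\Loc(BG)$ preserves
the constant object.
\end{proposition}

\begin{proof}
The kernel $Z$ of $\widetilde G\to G$ is central, so it acts trivially on $\Sg$.
By Lemma~\ref{lem:cartan}, $V\mapsto V^Z$ is then a DG functor
$\widetilde\Cc\to\Inf(\g)$, left inverse to the full inclusion. Precomposing
with it extends Theorem~A.

If $G$ is compact and $\g$ is semisimple, then $Z$ is finite and $\widetilde G$
is compact. Averaging over $Z$ splits each object as $V^Z\oplus V'$, and $V'$
has acyclic fibre by \eqref{eq:triv}. So $V'\cong0$ in $\Ho(\widetilde\Cc)$, by
Lemma~\ref{lem:exact} for $\widetilde G$. Hence $V\mapsto V^Z$ is a
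quasi-equivalence, and precomposing with it extends Theorem~B.

In the remaining case, choose an invariant $\chi\in\g^*$ that is nonzero on the
centre of $\g$. Let $V$ have a basis $e$ in degree $0$ and $e',e''$ in degree
$1$. Set $\delta e=e'$ and $\iota e''=e$, with $\delta$ and $\iota$ zero on the
other basis vectors. The operator $N=\delta\iota+\iota\delta$ sends $e''$ to
$e'$, kills $e$ and $e'$, and commutes with $\delta$ and $\iota$. The formulas
\[
L_x=\chi(x)N,\qquad Q=\delta-\chi\,\iota
\]
satisfy \eqref{eq:Q} and define an object of $\widetilde\Cc$. It is nonzero in
the homotopy category, because $\HH^1|V|\ne0$. Since the centre acts trivially
on $\Sg$, we have $\Hom(\RR,V)=(\Sg)^G\otimes\ker N$. The differential here is
$\delta$, so this complex is acyclic. No nonzero object of $\Ho(\Loc(BG))$ has
this property, because $\RR$ generates that category.
\end{proof}

\end{document}
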